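\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{The Bilu--Linial signing bound holds up to a diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every graph of maximum degree at most $d\ge3$ has an edge
signing whose signed adjacency matrix, after the addition of a suitable
real diagonal matrix, has its entire spectrum in
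$(-2\sqrt{d-1},2\sqrt{d-1})$. The constant is optimal for every $d$, and
the recent counterexamples to the Bilu--Linial conjecture show that the
diagonal cannot be omitted. The signing is found in deterministic
polynomial time, and it satisfies the exact Ramanujan bound on all cuts
of the graph simultaneously. We also prove an existence theorem of the
same kind for lifts with any number of sheets. The original conjecture
for regular Ramanujan base graphs is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem setup}
Graphs are finite and simple. A \emph{signing} of a graph $G$ is a map
$\sigma:E(G)\to\{-1,1\}$. We write $A_\sigma=A_\sigma(G)$ for the
symmetric matrix with entry $\sigma(uv)$ at each edge $uv$ and zeros
elsewhere, and $\norm{\cdot}$ for the Euclidean norm of a vector or the
operator norm of a matrix. The eigenvalues of $A_\sigma$ are the new
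eigenvalues of the $2$-lift of $G$ determined by $\sigma$.

Bilu and Linial~\cite{BL06} conjectured that every $d$-regular graph has
a signing with
\begin{equation}\label{eq:BL}
 \norm{A_\sigma}\le2\sqrt{d-1}.
\end{equation}
Marcus, Spielman, and Srivastava~\cite{MSS1} showed that either end of the
spectrum can be kept within this bound, which proves \eqref{eq:BL} for
bipartite graphs. Xu~\cite{Xu} then found a cubic graph for which no
signing controls both ends, and Beiruty~\cite{Bei1} did the same in
every degree $d\ge3$.

It is natural to ask what two-sided statement remains true for all graphs
with the exact constant $2\sqrt{d-1}$. The counterexamples suggest where
to look. In Xu's graph, each signed triangle raises the diagonal entries
of the resolvent at one end of the spectrum and lowers them at the other,
and a convexity argument turns this imbalance into a loss. An imbalance
of this kind can be offset by a potential on the vertices. We show that
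once such a potential is allowed, no obstruction remains.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $G$ be a graph with $n$ vertices and maximum degree
at most $d$. There are a signing $\sigma$ and a real diagonal matrix $D$
such that
\[
 \norm{A_\sigma(G)+D}\le2\sqrt{d-1}-\frac1{4n}.
\]
A deterministic algorithm finds such a pair, with $D$ rational, in time
polynomial in $n$ and $d$.
\end{theorem}

For every $d$, the constant $2\sqrt{d-1}$ is the smallest possible, and
$D$ cannot be required to be a multiple of the identity
(Proposition~\ref{prop:sharp}).

The theorem has consequences in which $D$ does not appear. A \emph{cut}
of $G$ is the bipartite subgraph formed by the edges between a vertex set
and its complement.

\begin{corollary}\label{cor:cuts}
The signing in Theorem~\ref{thm:main} has the following properties.
\begin{enumerate}
\item[(i)] If $x,y\in\R^{V(G)}$ have disjoint supports, then
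$|x^\T A_\sigma y|\le2\sqrt{d-1}\,\norm x\norm y$. Equivalently, the
restriction of $\sigma$ to every cut of $G$ satisfies \eqref{eq:BL}.
\item[(ii)] If $|x_v|=|y_v|$ for every vertex $v$, then
$x^\T A_\sigma x-y^\T A_\sigma y\le4\sqrt{d-1}\,\norm x^2$.
\end{enumerate}
\end{corollary}

The bipartite theorem of \cite{MSS1} supplies a good signing for each cut
separately. Part (i) supplies one signing that serves all cuts. It gives
the optimal constant in the estimate for disjointly supported vectors on
which the approach of \cite{BL06} is based.

Our second theorem treats any number of sheets, and measures irregular
graphs against their own universal cover. Let $\ell\ge2$ and orient the
edges of $G$. An \emph{$\ell$-lift} $\pi$ assigns an $\ell\times\ell$
permutation matrix $P_e$ to each edge $e$. Let $W\subset\R^\ell$ be the
space of vectors with coordinate sum zero, and let
$\mathcal H=\bigoplus_{v\in V(G)}W_v$, where each $W_v$ is a copy of $W$.
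The operator $A_\pi$ on $\mathcal H$ has block $P_e|_W$ in position
$(v,u)$ and block $P_e^\T|_W$ in position $(u,v)$ for each edge $e$ from
$u$ to $v$; its other blocks are zero. Its eigenvalues are the new
eigenvalues of the lift. We call an operator \emph{fibrewise} if it has
the form $D=\bigoplus_vD_v$ with $D_v$ symmetric on $W_v$. For $\ell=2$,
the operator $A_\pi$ is a signed adjacency matrix, and fibrewise means
diagonal.

\begin{theorem}\label{thm:lifts}
Let $G$ be a connected graph, let $\rho(G)$ be the spectral radius of its
universal covering tree, and let $S\subseteq V(G)$ be any set such that
$G-S$ is bipartite. For every $\ell\ge2$ there are an $\ell$-lift $\pi$
and a fibrewise operator $D$, with $D_v=0$ for all $v\notin S$, such that
\[
 \norm{A_\pi+D}\le\rho(G).
\]
In particular, the restriction of $\pi$ to every cut of $G$ has all its
new eigenvalues in $[-\rho(G),\rho(G)]$.
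\end{theorem}

The case $S=\varnothing$ is the bipartite theorem of \cite{MSS1,HPS}.
For other graphs, the correction can be confined to any set of vertices
that meets all odd cycles.

We emphasize what is not proved. We give no bound on $\norm D$ beyond the
trivial one of order $\sqrt d$, so Theorem~\ref{thm:main} does not improve
the known bounds on $\norm{A_\sigma}$ itself. It also does not answer
Xu's question whether \eqref{eq:BL} can be achieved on every regular
Ramanujan graph.

\subsection{Related work}
Two-sided bounds for $\norm{A_\sigma}$ on general graphs began with the
estimate $O(\sqrt{d\log^3d})$ of \cite{BL06}. Ravichandran and
Srivastava~\cite{RS} obtained $2\sqrt{2(d-1)}$, and Lin and
Zhou~\cite{LZ} obtained $\frac{3+\sqrt5}2\sqrt{d-1}$. Beiruty lowered the
coefficient to $1+\sqrt2$ in \cite{Bei1} and then, with a polynomial-time
algorithm, to $\sqrt5$ in \cite{Bei2}. The last of these is the best
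bound we have found in the literature, also for the quantities in
Theorem~\ref{thm:main} and Corollary~\ref{cor:cuts}.

Polynomial-time algorithms for the bipartite problem were given by
Jadbabaie, Saberi, and Sra~\cite{JSS} and by Xu~\cite{XuAlg}. Hall,
Puder, and Sawin~\cite{HPS} proved the one-sided theorem for every number
of sheets. Non-bipartite Ramanujan graphs exist in every degree by work
of Huang, McKenzie, and Yau~\cite{HMY}, whose method does not sign a
prescribed graph.

Our proofs borrow several ideas. Scoring signings by a determinant
comes from \cite{JSS}. The proof in \cite{Bei1} multiplies the
determinants belonging to the two ends of the spectrum and signs the
edges at one vertex using a Schur complement. Our potential, with its
free diagonal, is the usual logarithmic barrier for the dual of the
max-cut semidefinite program. The proof of Theorem~\ref{thm:lifts} uses
the random swaps of \cite{MSS4} and the expected characteristic
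polynomials of \cite{HPS}. The additional idea here is to give the two
ends of the spectrum separate diagonals and to bound only their sum. Two
competing requirements on the signs then become a single requirement,
which can be met with no loss.

\subsection{Organization}
Section~\ref{sec:construction} describes the procedure that produces
$\sigma$ and $D$. Section~\ref{sec:lemmas} introduces the potential and
states two lemmas, from which Theorem~\ref{thm:main} and
Corollary~\ref{cor:cuts} are deduced in Section~\ref{sec:main}. The
lemmas are proved in Section~\ref{sec:proofs}. This part of the paper
uses only elementary linear algebra. Section~\ref{sec:lifts} proves
Theorem~\ref{thm:lifts}, Section~\ref{sec:sharp} proves optimality, and
Section~\ref{sec:conclusion} lists open questions.

\section{The signing and its construction}\label{sec:construction}

\subsection{Parameters and states}
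Fix $G$, $n$, and $d$ as in Theorem~\ref{thm:main}, and put
\[
 q=d-1,\qquad \eta=\frac1{20dn},\qquad h=\frac{\eta}{10}.
\]
Choose a rational number $t$ with $O(\log(dn))$ bits such that
$q^{-1/2}\le t\le q^{-1/2}+\eta/d$, and set
\[
 g=\frac{t}{1-t^2}.
\]
Since $q\ge2$ and $\eta\le1/60$, we have $t<0.713$. Hence
\begin{equation}\label{eq:parameters}
 \frac1d\le g\le\frac32,\qquad g=t+gt^2,\qquad
 \frac1g+dt=\frac1t+qt\le2\sqrt q+\eta.
\end{equation}
For $t=q^{-1/2}$, the number $g$ is the diagonal entry of the resolvent
of the $d$-regular tree at the edge of its spectrum. This explains the
choice, but we will not use it.

A \emph{state} is a triple $(\sigma,y^+,y^-)$, consisting of a signing
and two vectors with entries in $h\mathbb Z$, such that both matrices
\[
 M^\eps=\diag(y^\eps)-\eps A_\sigma,\qquad\eps\in\{+,-\},
\]
are positive definite. The \emph{initial state} has all signs equal to
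$+1$ and $y^\eps_v=d+1$ for all $v$ and $\eps$. In this state the
eigenvalues of $M^\pm$ lie in $[1,2d+1]$.

\subsection{Settled vertices}
Fix a state and a vertex $v$ with neighbourhood $N(v)$. Let $M^\eps_v$ be
obtained from $M^\eps$ by deleting the row and column of $v$, and let
$K^\eps$ be the principal submatrix of $(M^\eps_v)^{-1}$ indexed by
$N(v)$. Put
\begin{equation}\label{eq:local}
 b=(\sigma(uv))_{u\in N(v)},\qquad K=K^++K^-,\qquad
 s_v^\eps=y_v^\eps-b^\T K^\eps b.
\end{equation}
The matrices $K^\eps$ depend on $v$, but not on the values of $b$ and
$y^\pm_v$. We call $v$ \emph{settled} if
\begin{align}
 (1+\eta)^{-1}\le g\,s^\eps_v&\le1+\eta
   \qquad\text{for both }\eps,\label{eq:S1}\\
 b^\T Kb&\le\tr K+\eta.\label{eq:S2}
\end{align}
Condition \eqref{eq:S2} involves only the sum of $K^+$ and $K^-$. This is
why it can always be restored.

\subsection{The update}
Suppose that $v$ is not settled. An \emph{update at $v$} has two steps.
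\begin{enumerate}
\item If \eqref{eq:S2} holds, let $b'=b$. Otherwise, order $N(v)$ and
choose signs $b'_1,b'_2,\dots$ successively so that
$b'_i\sum_{j<i}K_{ij}b'_j\le0$ for each $i$. In this case
\begin{equation}\label{eq:greedy}
 b'^\T Kb'\le\tr K.
\end{equation}
Give the edges at $v$ the signs $b'$.
\item For each $\eps$, replace $y^\eps_v$ by the least multiple of $h$
that is at least $1/g+b'^\T K^\eps b'$.
\end{enumerate}
The algorithm starts from the initial state and updates unsettled
vertices, in any order, until none remains. It returns $\sigma$ and
\begin{equation}\label{eq:D}
 D=\tfrac12\diag(y^--y^+).
\end{equation}

\subsection{A small example}
The effect of a diagonal is already visible on a triangle. If the product
of its three signs is $\tau$, its eigenvalues are $2\tau,-\tau,-\tau$.
Every signing therefore has norm $2$, although the matching polynomial
$x^3-3x$ has largest root $\sqrt3$. Each signing meets the bound $\sqrt3$
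at one end and misses it at the other. Adding $-\tau I/2$ reduces the
norm to $3/2$. In a large graph, different regions need different shifts,
and \eqref{eq:D} provides one for each vertex.

\section{Definitions and lemmas for the main proof}\label{sec:lemmas}

\subsection{Schur complements}
Keep the notation \eqref{eq:local}. The number $s^\eps_v$ is the Schur
complement of $M^\eps_v$ in $M^\eps$. Since $M^\eps_v\succ0$, the matrix
$M^\eps$ is positive definite exactly when $s_v^\eps>0$. In that case the
block formulas for the determinant and the inverse give
\begin{align}
 \det M^\eps&=s^\eps_v\det M^\eps_v,\label{eq:det}\\
 \bigl((M^\eps)^{-1}\bigr)_{vv}&=1/s^\eps_v,\label{eq:vv}\\
 \bigl((M^\eps)^{-1}\bigr)_{uu}
  &=K^\eps_{uu}+\frac{(K^\eps b)_u^2}{s^\eps_v},
  \qquad u\in N(v).\label{eq:uu}
\end{align}
An update at $v$ leaves $M_v^\pm$ unchanged and produces Schur
complements $s^\pm_v\ge1/g$. Its result is therefore again a state.

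\subsection{The potential}
For $r>0$ let $\varphi(r)=\log r-r+1$. This function increases on $(0,1]$,
decreases on $[1,\infty)$, and vanishes at $1$. The \emph{potential} of a
state is
\begin{equation}\label{eq:potential}
 \Phi=\sum_{\eps}\bigl(\log\det(gM^\eps)-g\tr M^\eps+n\bigr)
     =\sum_\eps\sum_{i=1}^n\varphi\bigl(g\lambda_i(M^\eps)\bigr)\le0,
\end{equation}
where $\lambda_i(M^\eps)$ are the eigenvalues of $M^\eps$.

\subsection{Auxiliary lemmas}
The first lemma will show that the algorithm stops. The second controls
the diagonals when it does.

\begin{lemma}\label{lem:progress}
Every update increases $\Phi$ by at least $\eta^2/4$.
\end{lemma}

\begin{lemma}\label{lem:settled}
If all vertices of a state are settled, then
\[
 \frac{y^+_v+y^-_v}2\le2\sqrt q+5d\eta
 \qquad\text{for every }v\in V(G).
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The argument has three parts. The potential is bounded above, so the
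algorithm reaches a state in which all vertices are settled. In that
state the average of the two diagonals is essentially at most
$2\sqrt q$. Finally, half their difference is the required correction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the initial state, every eigenvalue $\lambda$ of $M^\pm$ lies in
$[1,2d+1]$. By \eqref{eq:parameters},
\[
 \varphi(g\lambda)\ge-\log d-\tfrac32(2d+1)+1\ge-5d.
\]
Thus $\Phi\ge-10nd$ initially. By \eqref{eq:potential} and
Lemma~\ref{lem:progress}, the algorithm stops after at most
$40nd/\eta^2=O(n^3d^3)$ updates.

Consider the final state. By \eqref{eq:vv} and \eqref{eq:S1}, every
diagonal entry of $(M^\eps)^{-1}$ is at most $(1+\eta)g<2$. The largest
eigenvalue of this positive definite inverse is at most its trace, so
\begin{equation}\label{eq:margin}
 M^\eps\succeq\frac1{2n}I\qquad\text{for both }\eps.
\end{equation}
Let $z=2\sqrt q+5d\eta=2\sqrt q+1/(4n)$. Lemma~\ref{lem:settled} says that
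$zI\succeq\frac12\diag(y^++y^-)$. With $D$ as in \eqref{eq:D}, it follows
that
\begin{align*}
 zI-(A_\sigma+D)&\succeq\diag(y^+)-A_\sigma=M^+,\\
 zI+(A_\sigma+D)&\succeq\diag(y^-)+A_\sigma=M^-.
\end{align*}
Together with \eqref{eq:margin}, these inequalities give
\[
 \norm{A_\sigma+D}\le z-\frac1{2n}=2\sqrt q-\frac1{4n}.
\]

It remains to bound the cost of one update. All terms of the last sum in
\eqref{eq:potential} are nonpositive, and $\Phi\ge-10nd$ throughout.
Since $\varphi(r)\le1-r/2$, every eigenvalue of $M^\pm$, and hence every
entry $y_v^\pm$, lies in $(0,\,2d(10nd+1)]$. These entries are multiples
of $h=1/(200dn)$, so they have $O(\log(dn))$ bits. The matrices $K^\pm$,
the tests \eqref{eq:S1} and \eqref{eq:S2}, and the update can therefore
be computed in exact rational arithmetic in polynomial time. The
algorithm never needs to evaluate $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
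If $x$ and $y$ have disjoint supports, then $x^\T Dy=0$, so
$x^\T A_\sigma y=x^\T(A_\sigma+D)y$. This proves the inequality in (i).
The signed adjacency matrix of a cut has the form
$\left(\begin{smallmatrix}0&B\\B^\T&0\end{smallmatrix}\right)$, whose norm
is $\norm B$, and this gives the equivalent formulation. In (ii) we have
$x^\T Dx=y^\T Dy$ and $\norm x=\norm y$, so we may again replace
$A_\sigma$ by $A_\sigma+D$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:progress} and~\ref{lem:settled}}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $v$ be the updated vertex. Substituting \eqref{eq:det} and
$y^\eps_v=s^\eps_v+b^\T K^\eps b$ into \eqref{eq:potential}, we obtain
\begin{equation}\label{eq:local-potential}
 \Phi=C+\varphi(gs_v^+)+\varphi(gs_v^-)-g\,b^\T Kb,
\end{equation}
where $C$ depends only on $M^+_v$ and $M^-_v$. The update changes neither
$C$ nor $K$.

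After the update, $1\le gs^\eps_v\le1+gh$. Since
$\varphi(r)\ge-(r-1)^2/2$ for $r\ge1$, the two terms involving $\varphi$
in \eqref{eq:local-potential} then have sum at least
\[
 -(gh)^2\ge-\eta^2/12.
\]
Before the update, both of these terms are nonpositive.

If \eqref{eq:S2} failed, then \eqref{eq:greedy} shows that the last term
in \eqref{eq:local-potential} increases by at least
$g\eta\ge\eta^2/3$. If \eqref{eq:S2} held, that term is unchanged, and
\eqref{eq:S1} failed for some $\eps$. For this $\eps$, before the update,
\[
 \varphi(gs^\eps_v)
 \le\max\Bigl\{\varphi(1+\eta),\,\varphi\Bigl(\frac1{1+\eta}\Bigr)\Bigr\}
 \le\max\Bigl\{-\frac{\eta^2}2+\frac{\eta^3}3,\,
               -\frac{\eta^2}{2(1+\eta)^2}\Bigr\}
 \le-\frac{\eta^2}3.
\]
In both cases $\Phi$ increases by at least
$\eta^2/3-\eta^2/12=\eta^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:settled}]
Fix $v$, and let $k=|N(v)|\le d$. For $u\in N(v)$ put
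\[
 x^\eps_u=b_u(K^\eps b)_u,\qquad
 X=\sum_\eps\sum_{u\in N(v)}x_u^\eps=b^\T Kb,\qquad
 g'=\frac g{1+\eta}.
\]
Because $u$ is settled, \eqref{eq:vv} applied at $u$ gives
$((M^\eps)^{-1})_{uu}\le(1+\eta)g$. Because $v$ is settled,
$1/s^\eps_v\ge g'$. Hence \eqref{eq:uu} and $b_u^2=1$ imply
\[
 K^\eps_{uu}\le(1+\eta)g-g'(x^\eps_u)^2
            \le(1+\eta)g+g't^2-2g't\,x_u^\eps,
\]
where the second step uses $x^2\ge2tx-t^2$. Sum over the $2k$ pairs
$(\eps,u)$ and apply \eqref{eq:S2}. The result is
\begin{equation}\label{eq:X}
 (1+2g't)X\le2k\bigl((1+\eta)g+g't^2\bigr)+\eta.
\end{equation}
The identity $g=t+gt^2$ and the inequality $(g-g')t^2\le\eta g$ give
\[
 (1+\eta)g+g't^2=t(1+2g't)+(g-g')t^2+\eta g\le t(1+2g't)+2\eta g.
\]
Dividing \eqref{eq:X} by $1+2g't\ge1$, we find that
$X\le2dt+4d\eta g+\eta$.

Finally, $y_v^++y_v^-=s_v^++s_v^-+X$, and $s_v^\pm\le(1+\eta)/g$. By
\eqref{eq:parameters},
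\[
 \frac{y_v^++y_v^-}2
 \le\frac1g+dt+\eta\Bigl(\frac1g+2dg+\frac12\Bigr)
 \le2\sqrt q+\eta\Bigl(4d+\frac32\Bigr)\le2\sqrt q+5d\eta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lifts}}\label{sec:lifts}

We reveal a random lift one transposition at a time, keeping a separate
expected characteristic polynomial for each end of the spectrum. Each
step can be compensated by a rank-one change in a single fibre, and the
two changes can be charged to the same operator $D$.

\subsection{Results used}
A \emph{random swap} is a random permutation matrix that equals a fixed
transposition with some probability $p\in[0,1]$, and the identity
otherwise. We use the following published results.

\begin{enumerate}
\item[(A)] A uniformly random permutation matrix is distributed as a
product of finitely many independent random swaps \cite[Section~3]{MSS4}.
\item[(B)] If $B_1,\dots,B_m$ are real symmetric matrices and each $\Pi_i$
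is a product of random swaps, all swaps being independent, then
$\E\det(xI-\sum_i\Pi_iB_i\Pi_i^\T)$ has only real roots
\cite[Theorem~3.3]{MSS4}.
\item[(C)] The representations $\bigwedge^kW$ of the symmetric group
$S_\ell$, for $0\le k\le\ell-1$, are irreducible and pairwise
non-isomorphic. For a uniformly random $\ell$-lift of a connected graph
$G$, all roots of $\E\det(xI-A_\pi)$ are real and lie in
$[-\rho(G),\rho(G)]$ \cite[Section~1.2 and Theorems~1.8 and~2.7]{HPS}.
\item[(D)] If $f$ and $w$ are monic real polynomials of degrees $N$ and
$N-1$, and $f+sw$ has only real roots for every real $s$, then the roots
of $w$ are real and weakly interlace those of $f$. This is the
Hermite--Kakeya--Obreschkoff theorem \cite[Section~6.3]{RSch}.
\end{enumerate}

\subsection{Stages and admissible operators}
Orient the edges so that every edge meeting $S$ has its head in $S$.
Using (A), write the matrix of each edge as
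$P_e=T_{e,1}T_{e,2}\cdots T_{e,m}$, with all swaps independent. List the
swaps edge by edge, beginning with the edges of $G-S$, and from left to
right within each product. A \emph{stage} is an assignment of values to an
initial segment of this list. At a given stage, define
\[
 f^\eps(Y)=\E\det(Y-\eps A_\pi)
\]
for fibrewise $Y$, where the expectation is over the unassigned swaps. We
say that $Y$ is \emph{admissible} for $f^\eps$ if all roots of the monic
polynomial $x\mapsto f^\eps(Y+xI)$ are negative.

\begin{lemma}\label{lem:stages}
The following statements hold for every fibrewise $Y$.
\begin{enumerate}
\item[(i)] At every stage, $x\mapsto f^\eps(Y+xI)$ has only real roots.
\item[(ii)] At every stage at which no swap of an edge meeting $S$ has
been assigned, $f^+(Y)=f^-(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work on $\bigoplus_v\R^\ell$. An edge $e$ from $u$ to $v$ contributes
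$\Pi_eB_e\Pi_e^\T$ to the adjacency matrix of the lift. Here $B_e$ has
identity blocks in positions $(u,v)$ and $(v,u)$, and $\Pi_e$ acts as
$P_e$ on the fibre over $v$ and as the identity elsewhere. Assigned swaps
are random swaps with $p\in\{0,1\}$. Extend $Y$ by zero on the vectors that
are constant on fibres. Apply (B) to the matrices $\eps B_e$ and the
constant matrix $-Y$. The resulting real-rooted polynomial is
$\det(xI-\eps A(G))\,f^\eps(Y+xI)$, where $A(G)$ is the unsigned
adjacency matrix. This proves (i).

(ii) Suppose that $P_e$ is still uniformly random. It occupies two blocks
of $Y-A_\pi$, with disjoint rows and disjoint columns. By Laplace
expansion, the determinant is a linear combination of products of a
$k\times k$ minor and a $k'\times k'$ minor of $P_e|_W$, with coefficients
independent of $P_e$. These minors are real matrix coefficients of
$\bigwedge^kW$ and $\bigwedge^{k'}W$. By (C) and Schur orthogonality, the
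product has mean zero unless $k=k'$. Therefore multiplying the two blocks
of $e$ by $-1$ does not change the expected determinant. The same argument
applies if the blocks of other edges have already been negated.

Let $J$ act as $I$ on the fibres over $S$ and over one colour class of
$G-S$, and as $-I$ on the fibres over the other class. Then
$J(Y+A_\pi)J$ agrees with $Y-A_\pi$, except that the blocks of some edges
meeting $S$ are negated. All those edges are uniformly random, so taking
expected determinants proves (ii).
\end{proof}

Now fix a stage that is not the last. Suppose that the next swap belongs
to an edge $e$ with head $v$. Write it as $I-2\theta aa^\T$, where
$a\in W$ is a unit vector and $\theta\in\{0,1\}$ is random. Let
$f^\eps_0$ and $f^\eps_1$ belong to the two possible next stages.

\begin{lemma}\label{lem:step}
There is a rank-one orthogonal projection $Q$ onto a line in $W_v$, the
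same for both $\eps$, with the following property. If $Y$ is admissible
for $f^\eps$, then there are real numbers $\xi_0,\xi_1$ such that
$\E\xi_\theta=0$ and, for $j\in\{0,1\}$,
\[
 Y+sQ\text{ is admissible for }f_j^\eps\text{ whenever }s\ge\xi_j.
\]
\end{lemma}

\begin{proof}
Write $P_e=F(I-2\theta aa^\T)R$, where $F$ is the product of the assigned
swaps of $e$ and $R$ is the product of its later swaps. Let
$c=Fa\in W_v$ and $Q=cc^\T$. The vector $c$ is determined by the current
stage. Changing $\theta$ from $0$ to $1$ changes $A_\pi$ by
$-2(cr^\T+rc^\T)$, where $r=R^\T a$ is placed in the fibre over the tail of
$e$. Thus the compression of $A_\pi$ to $c^\perp$ does not depend on
$\theta$.

We omit the superscript $\eps$. Let $w(Y)$ be the expected determinant of
the compression of $Y-\eps A_\pi$ to $c^\perp$. The same function $w$ is
obtained at the current stage and at both next stages. Hence, for all
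fibrewise $Y$ and all real $s$,
\begin{equation}\label{eq:affine}
 f(Y+sQ)=f(Y)+s\,w(Y),\qquad f_j(Y+sQ)=f_j(Y)+s\,w(Y).
\end{equation}

Let $Y$ be admissible for $f$. By \eqref{eq:affine} and
Lemma~\ref{lem:stages}(i), the monic polynomials $f(Y+xI)$ and $w(Y+xI)$
satisfy the hypothesis of (D). All roots of $w(Y+xI)$ are therefore
negative, and $w(Y+xI)>0$ for $x\ge0$. Define
\[
 \xi_j=\frac{f(Y)-f_j(Y)}{w(Y)}.
\]
Since $f=\E f_\theta$, we have $\E\xi_\theta=0$.

For $s\in\R$, let $\lambda(s)$ be the largest root of
\[
 x\longmapsto f_j(Y+sQ+xI)=f_j(Y+xI)+s\,w(Y+xI).
\]
This polynomial is monic and real-rooted, so $\lambda(s)$ is continuous
in $s$. The term $f_j(Y+xI)$ is positive for large $x$, and $w(Y+xI)$ is
positive on $[0,\infty)$. Thus, for large $s$, the polynomial is positive
on $[0,\infty)$ and $\lambda(s)<0$. For every $s\ge\xi_j$, its value at
$x=0$ is
\[
 f(Y)+(s-\xi_j)\,w(Y)>0,
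\]
so $\lambda(s)\ne0$. By continuity, $\lambda(s)<0$ on all of
$[\xi_j,\infty)$.
\end{proof}

\subsection{Choosing the lift}
\begin{proof}[Proof of Theorem~\ref{thm:lifts}]
Fix $z>\rho(G)$. We assign the swaps in order, maintaining a fibrewise
operator $D$, supported on $S$, such that
\begin{equation}\label{eq:invariant}
 zI-D\text{ is admissible for }f^+,\qquad
 zI+D\text{ is admissible for }f^-.
\end{equation}
At the initial stage, this holds with $D=0$ by (C) and
Lemma~\ref{lem:stages}(ii).

While we assign swaps on edges of $G-S$, we keep $D=0$. Apply
Lemma~\ref{lem:step} to $f^+$ and $Y=zI$, and choose $j$ with
$\xi_j\le0$. Taking $s=0$ shows that $zI$ is admissible for $f_j^+$. By
Lemma~\ref{lem:stages}(ii), it is admissible for $f^-_j$ as well.

Every later swap belongs to an edge with head $v\in S$. Apply
Lemma~\ref{lem:step} to each of the two operators in
\eqref{eq:invariant}. We obtain numbers $\xi_j^+$ and $\xi_j^-$, and a
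common projection $Q$ in the fibre over $v$. Since
$\E(\xi^+_\theta+\xi^-_\theta)=0$, we may choose $j$ such that
\[
 \xi_j^++\xi_j^-\le0.
\]
Set $D'=D-\xi_j^+Q$. Then $zI-D'=(zI-D)+\xi_j^+Q$ is admissible for
$f_j^+$. Moreover, $zI+D'=(zI+D)-\xi_j^+Q$ is admissible for $f_j^-$,
because $-\xi_j^+\ge\xi_j^-$. So \eqref{eq:invariant} holds at the next
stage with $D'$ in place of $D$.

At the last stage the lift $\pi$ is fixed. Then \eqref{eq:invariant} says
that $zI-D-A_\pi$ and $zI+D+A_\pi$ are positive definite, that is,
$\norm{A_\pi+D}<z$.

Let $z$ decrease to $\rho(G)$. There are finitely many lifts, and
$\norm D\le z+\norm{A_\pi}$ remains bounded. Along a subsequence, $\pi$ is
constant and $D$ converges, and the limit is the required pair. The
assertion about cuts follows as in Corollary~\ref{cor:cuts}, since $D$ has
no blocks between different fibres.
\end{proof}

\section{Why the statement cannot be improved}\label{sec:sharp}

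\begin{proposition}\label{prop:sharp}
Let $d\ge3$ and $\rho_0=2\sqrt{d-1}$.
\begin{enumerate}
\item[(i)] For every $c<\rho_0$ there is a $d$-regular graph in which
every signing has a cut of norm greater than $c$. In particular,
$\norm{A_\sigma+D}>c$ for every signing $\sigma$ and every diagonal $D$.
\item[(ii)] There is a $d$-regular graph for which
$\norm{A_\sigma+\gamma I}>\rho_0$ for every signing $\sigma$ and every
$\gamma\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a $d$-regular graph $H$ of girth greater than $2m+1$; such graphs
exist for every $m$ \cite{ES}. It contains, as an induced subgraph, the
complete $(d-1)$-ary tree $T$ of height $m$. Every signed adjacency matrix
of a tree is conjugate to the unsigned one by a diagonal sign matrix.
Hence, for every signing, the spectrum of $T$ is symmetric about zero,
with largest eigenvalue
\[
 \rho_m=\rho_0\cos\frac{\pi}{m+2}.
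\]
Choose $m$ with $\rho_m>c$. Any cut separating the two colour classes of
$T$ has norm at least $\rho_m$. As in Corollary~\ref{cor:cuts}, the norm
of a cut is at most $\norm{A_\sigma+D}$.

(ii) By \cite{Xu} for $d=3$, and by \cite[Theorem~1]{Bei1} in general,
there are a $d$-regular graph $F$ and a number $\delta>0$ such that
$\norm{A_\sigma(F)}\ge\rho_0+\delta$ for all $\sigma$. Choose $H$ as above
with $\rho_m>\rho_0-\delta$, and take the disjoint union of $F$ and $H$.
If $|\gamma|\ge\delta$, the principal submatrix on $T$ gives
$\norm{A_\sigma+\gamma I}\ge\rho_m+|\gamma|>\rho_0$. If
$|\gamma|<\delta$, the principal submatrix on $F$ gives
$\norm{A_\sigma+\gamma I}\ge\rho_0+\delta-|\gamma|>\rho_0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two-sided Bilu--Linial bound is false as conjectured, but it holds
for every graph, with its exact constant, modulo diagonal matrices. The
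same is true of lifts with any number of sheets, modulo operators acting
within the fibres.

The remaining questions concern the correction. First, how small can
$\norm D$ be made while keeping the constant $2\sqrt{d-1}$? Our potential
does not penalize the difference $y^+-y^-$, so a further idea is needed.
Second, can one take $D=0$ when $G$ is a regular Ramanujan graph? This is
the question left open in \cite{Xu}. Third, can one take $D=0$ for every
graph when $\ell=3$?

\end{document}
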